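\documentclass[headings=small,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=1in,bottom=1in,left=0.9in,right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
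\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Sharp lifetimes of travelling waves in reaction-diffusion equations driven by fractional Brownian and fractional stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We determine how long a travelling wave of a reaction-diffusion equation survives under additive self-similar noise of small amplitude $\eps$. For fractional Brownian motion with any Hurst index the lifetime is exponential in $\eps^{-2}$. For linear fractional $\alpha$-stable motion with H\"older continuous paths it is of order $\eps^{-\alpha}$. For waves of non-zero speed we find the exact asymptotics. On shorter time scales $T\gg1$, the maximal distance to the orbit of the wave is asymptotic to $\sigma\eps\sqrt{2\log T}$ in the Gaussian case, and has a Fr\'echet limit on the scale $\eps T^{1/\alpha}$ in the stable case. The lifetime obeys an Arrhenius law in the first case and is asymptotically exponentially distributed in the second. The constants depend on the wave only through the rest state behind it. For the Nagumo front, the neighbourhood of the orbit need not be small.
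\end{abstract}

\textbf{MSC (2020).} 35K57, 60G22, 60G52, 60G70, 60H15

\section{Introduction}
This article concerns the persistence of a travelling wave $v(\cdot-ct\nu)$ of a scalar reaction-diffusion equation under the random perturbation
\begin{equation}\label{eq:intro}
\mathrm dV(t)=\big(AV(t)+f(V(t))\big)\dd t+\eps\dd X(t),\qquad V(0)=v .
\end{equation}
Here $A$ is a self-adjoint operator, $f$ is a dissipative polynomial plus a Lipschitz function, and $X$ is a process with H\"older continuous paths in a space of square integrable functions. Noise shifts the wave, so stability is measured by the $L^2$-distance to the orbit $\Gamma$ of translates of $v$. We study the maximal distance and the lifetime,
\[
D_\eps(T)=\sup_{0\le t\le T}\dist(V(t),\Gamma),\qquad
\tau_\delta=\inf\{t\ge0:\dist(V(t),\Gamma)>\delta\}.
\]

For Wiener noise, orbital stability has been established by several methods of phase tracking \cite{Stannat,KS,IM}. Hamster and Hupkes \cite{HH} showed that it holds on exponentially long time scales. The closest work to ours is that of Saef and Stannat \cite{SS}, whose setting we adopt. For $H$-self-similar drivers with $\eta$-H\"older paths they prove that $D_\eps(T)\lesssim T^H$ for small $T$, and that $D_\eps(T)$ is small with high probability when $\eps T^{H-\eta}\ll1$. This covers all polynomial time scales for fractional Brownian motion (fBm), and the scales $\eps^{-\alpha'}$, $\alpha'<\alpha$, for linear fractional $\alpha$-stable motion. They ask whether these bounds are optimal. On heuristic grounds they expect exponential time scales for fBm and at most quadratic ones for stable noise.

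Exact exit asymptotics near a stable equilibrium are classical for Markovian noise: see \cite{FW} for the Wiener case and \cite{IP,DHI} for heavy-tailed L\'evy noise. For fBm, upper bounds on the probability of leaving a neighbourhood of a stable equilibrium branch were obtained in \cite{EKN,BB}, for SDEs and for SPDEs on the torus. We do not know of exact exit laws for travelling waves under either kind of fractional noise.

We first confirm both predictions of \cite{SS}. For every wave speed and every $\delta>0$, Theorem \ref{thm:order} gives
\[
\log\tau_\delta\asymp\eps^{-2}\quad\text{for fBm},\qquad
\tau_\delta\asymp\eps^{-\alpha}\quad\text{for linear fractional stable motion}.
\]
Theorem \ref{thm:general} improves the long-time bound for all drivers with stationary increments, and turns the short-time bound into a limit theorem.

Our main results, Theorems \ref{thm:gauss} and \ref{thm:stable}, identify the constants when $c\neq0$. For fBm with any $H\in(0,1)$ we prove, in probability,
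\begin{equation}\label{eq:introG}
\frac{D_\eps(T)}{\eps\sqrt{2\log T}}\to\sigma\quad(T\to\infty,\ \eps^2\log T\to0),
\qquad \eps^2\log\tau_\delta\to\mathcal I(\delta).
\end{equation}
The constant $\sigma$ is explicit and $\mathcal I$ is a quasipotential. For linear fractional stable motion with $1/\alpha<H<1$ we prove
\begin{equation}\label{eq:introS}
\P\Big(\frac{D_\eps(T)}{\eps T^{1/\alpha}}\le x\Big)\to e^{-\lambda_0x^{-\alpha}}\quad(T\to\infty,\ \eps^\alpha T\to0),
\qquad \P(\eps^\alpha\tau_\delta\ge t)\to e^{-\lambda(\delta)t}.
\end{equation}
The laws for $\tau_\delta$ hold for all $\delta$ below a radius of attraction $\delta_*>0$, apart from the at most countably many jumps of the monotone functions $\mathcal I$ and $\lambda$. For the Nagumo front $\delta_*=\infty$. For standing waves we obtain the order of the lifetime but no constant, and the first limit in \eqref{eq:introG} can fail (Remark \ref{rem:standing}).

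The mechanism is as follows. Square integrable noise is localised in space, so a wave of non-zero speed leaves it behind. From then on the noise acts on the rest state behind the wave, which we call the \emph{wake}. We prove a deterministic reduction, Theorem \ref{thm:reduction}: the maximal distance to $\Gamma$ converges to the largest response of the wake to a path in the limit set of the normalised increments of the driver. This takes the place of the Markov property. For fBm the limit set is the Cameron--Martin ball, as in the scalar functional laws of Strassen type \cite{Wang}. For stable noise it consists of the responses to single jumps, as in Rootz\'en's description of extremes of stable moving averages \cite{Rootzen}. We use the gradient-descent phase of \cite{Stannat,KS}, the pathwise convolution of \cite{GLT,MS,SS}, and the idea from \cite{FW} of following returns to a small neighbourhood of the attractor.

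Section \ref{sec:prelim} lists the assumptions and Section \ref{sec:exist} defines solutions. Section \ref{sec:path} contains the pathwise analysis. The main theorems are stated and proved in Section \ref{sec:appl}. The appendix identifies the two limit sets and treats the Nagumo equation.

\section{Preliminaries}\label{sec:prelim}
\subsection{Setting}
Let $\mathcal O\subset\R^n$ be open and invariant under translation along a unit vector $\nu$. We write $\norm\cdot$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2=L^2(\mathcal O)$, and $\norm\cdot_p$ for the norm of $L^p$. The constant $C$ may change from line to line.

\begin{assumption}\label{as:f}
We have $f=f_0+f_1$, where $f_0$ is a polynomial of odd degree $r\ge3$ with negative leading coefficient, and $f_1\in C^2(\R)$ has bounded first and second derivatives.
\end{assumption}

Put $\U=L^2\cap L^{r+1}$, with norm $\norm\cdot\vee\norm\cdot_{r+1}$.

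\begin{assumption}\label{as:A}
The operator $A$ is self-adjoint and non-positive on $L^2$, and commutes with translations along $\nu$. Its semigroup $S(t)$ restricts to a strongly continuous analytic semigroup on $\U$. The space $\cE=D((-A)^{1/2})$, with $\norm z_\cE^2=\norm z^2+\norm{(-A)^{1/2}z}^2$, embeds continuously into $L^{r+1}$.
\end{assumption}

Fix $\eta\in(0,1)$. For an interval $I$ and a $\U$-valued path $h$, let
\[
[h]_I=\sup\Big\{\frac{\norm{h(t)-h(t')}_\U}{|t-t'|^\eta}:t,t'\in I,\ 0<|t-t'|\le1\Big\}.
\]
Only increments of length at most one enter this seminorm. Let $\cC$ be the completion of $\{h\in C^1(\R;\U):h(0)=0\}$ in the metric $\sum_{m\ge1}2^{-m}(1\wedge[h-h']_{[-m,m]})$. This separable Fr\'echet space contains every path that vanishes at $0$ and is locally H\"older continuous with an exponent larger than $\eta$. Paths on $[0,\infty)$ are extended by zero. We write $\theta_th=h(t+\cdot)-h(t)$, and call $h$ \emph{quiet} if $\theta_th\to0$ in $\cC$ as $t\to\pm\infty$. Equivalently, $[h]_{(-\infty,-t]}+[h]_{[t,\infty)}\to0$ as $t\to\infty$.

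\subsection{Travelling wave solutions}
For a profile $v$ put $v_\phi=v(\cdot-\phi\nu)$, $\psi=\nu\cdot\nabla v$, $\psi_\phi=\psi(\cdot-\phi\nu)$ and $\Gamma=\{v_\phi:\phi\in\R\}$.

\begin{assumption}\label{as:wave}
We have $v\in C^1(\mathcal O)\cap L^\infty$ and $0\neq\psi\in L^2$. There is $c\ge0$ such that $v_\phi-v\in D(A)$ and
\begin{equation}\label{eq:wave}
A(v_\phi-v)+f(v_\phi)-f(v)=-c(\psi_\phi-\psi)\qquad\text{for all }\phi\in\R.
\end{equation}
\end{assumption}

This is the wave equation $Av+f(v)=-c\psi$, written for differences. Negative speeds are covered by reversing $\nu$.

\begin{assumption}\label{as:gap}
There are $\kappa,C_*>0$ such that for all $\phi\in\R$ and $z\in\cE$,
\[
-\norm{(-A)^{1/2}z}^2+\ip{f'(v_\phi)z}{z}\le-\kappa\norm z_\cE^2+C_*\ip{z}{\psi_\phi}^2 .
\]
\end{assumption}

Assumptions \ref{as:f}--\ref{as:gap} are in force throughout. They hold in the setting of \cite[Section 2]{SS}. We do not need the restriction imposed there on the Gagliardo--Nirenberg exponents, nor second derivatives of $v$. The exact laws require that the wave moves and has a rest state behind it.

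\begin{assumption}\label{as:wake}
We have $c>0$, and $v_\infty=\lim_{\phi\to\infty}v_\phi$ exists almost everywhere.
\end{assumption}

Translates of an $L^2$-function tend weakly to zero. Hence Assumption \ref{as:gap} passes to the limit $\phi=\infty$ with $\psi_\infty=0$. In particular
\[
B:=-A-f'(v_\infty)\ge\kappa .
\]

\begin{example}\label{ex:nagumo}
Let $A=\partial_{xx}$ on $\R$ and $f(u)=u(1-u)(u-a)$ with $0<a\le\frac12$. The Nagumo front $v(x)=(1+e^{x/\sqrt2})^{-1}$ has speed $c=\sqrt2(\frac12-a)$ and satisfies Assumption \ref{as:gap} by \cite{Stannat}. For $a<\frac12$, Assumption \ref{as:wake} holds with $v_\infty=1$ and $B=-\partial_{xx}+1-a$.
\end{example}

\begin{lemma}\label{lem:geom}
\begin{enumerate}[(a)]
\item There is $\gamma>0$ with $\norm{v_\phi-v}\ge\gamma(|\phi|\wedge1)$. Under Assumption \ref{as:wake}, $\norm{v_\phi-v}\to\infty$ as $|\phi|\to\infty$.
\item Let $u_n\to u$ in $L^2$ and $0<s_n\to s<\infty$. If $s=0$ and $\phi_n\to0$, then
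\[
s_n^{-1}\dist(v_{\phi_n}+s_nu_n,\Gamma)\to\dist(u,\R\psi).
\]
If instead Assumption \ref{as:wake} holds and $\phi_n\to\infty$, the limit is $\norm u$, for any $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\phi\mapsto v_\phi-v$ is $C^1$ in $L^2$, with derivative $-\psi_\phi$. It vanishes only at $0$, since $\psi$ cannot be periodic. Suppose that $\norm{v_{\phi_n}-v}\to0$ with $|\phi_n|\to\infty$. Then the translates of $v_1-v\ne0$ by $\phi_n$ converge strongly to $v_1-v$ and weakly to $0$, which is impossible. This proves the first claim.

For the second, note that $\norm{v_\phi-v}$ is even in $\phi$, and suppose that it is bounded along a sequence $\phi\to\infty$. Then $p=v-v_\infty\in L^2$ by Fatou's lemma. As $v_\infty$ is translation invariant, $p_\phi=v_\phi-v_\infty$ and $f(v_\phi)-f(v_\infty)$ are translates of fixed $L^2$-functions. Taking weak limits in \eqref{eq:wave} gives $p\in D(A)$ and
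\[
Ap+f(v)-f(v_\infty)=-c\psi .
\]
The function $\phi\mapsto\ip{Ap}{p_\phi}$ is even, so $\ip{Ap}\psi=0$. The integral $\int_{\mathcal O}\int_0^{p_\phi}(f(v_\infty+w)-f(v_\infty))\dd w\dd x$ does not depend on $\phi$, so $\ip{f(v)-f(v_\infty)}\psi=0$. Hence $c\norm\psi^2=0$, a contradiction.

(b) We may take $u_n=u$. A translate $v_{\phi_n+\chi_n}$ that is at least as close to $v_{\phi_n}+s_nu$ as $v_{\phi_n}$ satisfies $\norm{v_{\chi_n}-v}\le2s_n\norm u$. Thus $\chi_n=O(s_n)$ by (a). For any $\chi_n=O(s_n)$ consider
\[
v_{\phi_n+\chi_n}-v_{\phi_n}=-\int_0^{\chi_n}\psi_{\phi_n+x}\dd x .
\]
In the first case this equals $-\chi_n\psi+o(s_n)$. In the second case its inner product with $u$ is $o(s_n)$. Both claims follow.
\end{proof}

\section{Existence of Solutions}\label{sec:exist}
Let $N\in\cC$. We say that $u$ solves $\mathrm du=(Au+g)\dd t+\mathrm dN$ on $[a,b]$ if
\[
u\in C([a,b];L^2)\cap L^{r+1}([a,b];\U),\qquad g\in(L^2+L^{(r+1)/r})([a,b]\times\mathcal O),
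\]
and the equation holds when tested against elements of $D(A)\subset\U$. A solution $z$ with $N=0$ belongs to $L^2([a,b];\cE)$ and satisfies the energy identity
\begin{equation}\label{eq:energy}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm z^2=-\norm{(-A)^{1/2}z}^2+\ip gz .
\end{equation}
To see this, write the integrated identity for $S(t')z$ and let $t'\to0$, using that $S(2t')z\to z$ in $L^{r+1}([a,b];\U)$.

Choose $\omega>0$ so that $P(t)=e^{-\omega t}S(t)$ and $tP'(t)$ have norm at most $Ce^{-t}$ on $\U$. Following \cite{GLT,MS,SS}, define the convolution of $P$ against $N$ by
\begin{equation}\label{eq:conv}
Y_a^N(t)=P(t-a)\big(N(t)-N(a)\big)+\int_a^tP'(t-t')\big(N(t')-N(t)\big)\dd t',\qquad t\ge a.
\end{equation}

\begin{lemma}\label{lem:conv}
\begin{enumerate}[(a)]
\item The path $Y=Y_a^N$ is continuous in $\U$ and solves $\mathrm dY=(AY-\omega Y)\dd t+\mathrm dN$, $Y(a)=0$. Moreover $\norm{Y(t)}_\U\le C[N]_{[a,t]}$, with $C$ independent of $a$ and $t$.
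\item For $h\in\cC$ we have $\sup_{0\le t\le1}\norm{Y_0^{h(\cdot/\Delta)}(\Delta t)-h(t)}_\U\to0$ as $\Delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (a) follows from $\norm{N(t)-N(t')}_\U\le[N]_{[a,t]}(|t-t'|^\eta+|t-t'|)$. Rescaling \eqref{eq:conv} similarly bounds the supremum in (b) by $C[h]_{[0,1]}$, uniformly in $\Delta$. For $C^1$-paths, $Y_a^N(t)=\int_a^tP(t-t')N'(t')\dd t'$ and all remaining claims are clear. They extend to $\cC$ by density.
\end{proof}

\begin{definition}
We call $V$ a \emph{solution with driver $N$} if $U(t)=V(t)-v_{ct}$ solves
\[
\mathrm dU=\big(AU+f(v_{ct}+U)-f(v_{ct})\big)\dd t+\mathrm dN .
\]
Under Assumption \ref{as:wake}, the same equation with $v_\infty$ in place of $v_{ct}$ is the \emph{wake equation}.
\end{definition}

Both equations have a unique global solution for each initial value in $L^2$. Indeed, subtracting $Y_a^N$ leaves an equation which, after an exponential change of variables, is monotone and coercive on $L^2([a,b];\cE)\cap L^{r+1}([a,b]\times\mathcal O)$; see \cite[Chapter 2]{Lions} and \cite[Section 3]{SS}. By \eqref{eq:wave}, $V(t_0+\cdot)$ is a solution with driver $\theta_{t_0}N$.

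To treat small and large excursions together, we rescale the wake equation:
\begin{equation}\label{eq:wakes}
\mathrm du=(Au+g_s(u))\dd t+\mathrm dh,\qquad
g_s(u)=\begin{cases}s^{-1}\big(f(v_\infty+su)-f(v_\infty)\big),&s>0,\\ f'(v_\infty)u,&s=0.\end{cases}
\end{equation}
Let $u_s^{h,a}$ be the solution that vanishes at time $a$. For $s>0$ we have $u_s^{h,a}=s^{-1}u_1^{sh,a}$. For $s=0$ the solution is given by \eqref{eq:conv} with $e^{-tB}$ in place of $P(t)$. It is continuous in $\U$, since $-B$ is a bounded perturbation of $A$, and $B\ge\kappa$ gives
\begin{equation}\label{eq:linbound}
\norm{u_0^{h,a}(t)}\le C[h]_{[a,t]} .
\end{equation}

\begin{definition}
The \emph{radius of attraction} $\delta_*$ is the supremum of all $R$ such that the solutions of the wake equation with $N=0$ tend to $0$ in $L^2$, uniformly over $\norm{u(0)}\le R$.
\end{definition}

Theorem \ref{thm:path} below shows that $\delta_*>0$. For the Nagumo front with $c>0$ we have $\delta_*=\infty$ (Proposition \ref{prop:nagumo}).

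\section{Pathwise stability}\label{sec:path}
\subsection{Phase adaptation}
All estimates in this section come from comparing $V$ with $v_\phi+u$, where $u$ carries the noise. Let $V$ be a solution with driver $N$ on $[a,b]$, and let $u$ solve $\mathrm du=(Au+g)\dd t+\mathrm dN$ for some $g$. Given a $C^1$ phase $\phi(t)$, put
\[
z=V-v_\phi-u,\qquad G=f(v_\phi+u)-f(v_\phi)-g,\qquad J(t)=\int_{\mathcal O}\Psi(G(t))\dd x,
\]
where $\Psi(G)=\min\{G^2,|G|^{(r+1)/r}\}$. We will use that
\begin{equation}\label{eq:Psi}
\Psi(G+G')\le4\Psi(G)+4\Psi(G'),\qquad \Psi(|w|+|w|^r)\le C(w^2+|w|^{r+1}).
\end{equation}
As in \cite{Stannat,KS}, we let the phase follow a gradient descent,
\begin{equation}\label{eq:phase}
\dot\phi=c-C_*\ip{V-v_\phi-u}{\psi_\phi}.
\end{equation}
The right-hand side is continuous in $(t,\phi)$ and grows at most linearly in $\phi$. By Peano's theorem there is a solution on $[a,b]$ for every initial phase. Any solution will do.

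\begin{lemma}\label{lem:comp}
There are $K,k_0,\rho>0$, depending only on $A$, $f$ and $v$, with the following properties.
\begin{enumerate}[(a)]
\item If $\dot\phi=c$ or \eqref{eq:phase} holds, then $\frac{\mathrm d}{\mathrm dt}\norm z^2+k_0\norm z_{r+1}^{r+1}\le K\norm z^2+KJ$.
\item If \eqref{eq:phase} holds, then $\frac{\mathrm d}{\mathrm dt}\norm z^2\le-\kappa\norm z^2+KJ$ at almost all times with $\norm u+\norm z\le\rho$.
\end{enumerate}
Both estimates also hold if $V-v_\infty$ solves the wake equation and $v_\phi$ is replaced by $v_\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:wave}, $z$ solves an equation without noise, and \eqref{eq:energy} gives
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm z^2=-\norm{(-A)^{1/2}z}^2+\ip{f(v_\phi+u+z)-f(v_\phi+u)}z+\ip Gz+(\dot\phi-c)\ip{\psi_\phi}z .
\]
The last term is $0$ or $-C_*\ip z{\psi_\phi}^2$. For some $k_0>0$ and all real numbers $u,z,G$ and $|p|\le\norm v_\infty$,
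\begin{align}
\big(f(p+u+z)-f(p+u)\big)z&\le Cz^2-k_0|z|^{r+1},\label{eq:pt1}\\
\big(f(p+u+z)-f(p+u)-f'(p)z\big)z&\le C(|u|+|z|)z^2-k_0|z|^{r+1},\label{eq:pt2}\\
Gz&\le\tfrac\kappa4z^2+\tfrac{k_0}2|z|^{r+1}+C\Psi(G).\label{eq:pt3}
\end{align}
Indeed, \eqref{eq:pt1} follows from $f'(x)\le C-|x|^{r-1}/C$. It implies \eqref{eq:pt2} when $|u|+|z|\ge1$, and otherwise \eqref{eq:pt2} follows from the local Lipschitz continuity of $f'$. Finally, \eqref{eq:pt3} is Young's inequality, with exponent $2$ or $r+1$.

Part (a) follows from \eqref{eq:pt1} and \eqref{eq:pt3}. For (b), note that $\cE\subset L^4$, so that
\[
\int_{\mathcal O}(|u|+|z|)z^2\dd x\le(\norm u+\norm z)\norm z_4^2\le C\rho\norm z_\cE^2 .
\]
Assumption \ref{as:gap}, \eqref{eq:pt2} and \eqref{eq:pt3} then give $\frac12\frac{\mathrm d}{\mathrm dt}\norm z^2\le(-\frac34\kappa+C\rho)\norm z_\cE^2+CJ$. Choose $\rho$ small. For the wake equation the proof is the same, with $\psi_\infty=0$.
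\end{proof}

\subsection{Small and large perturbations}
Take $u=Y=Y_a^N$ and $g=-\omega Y$. Then $J\le C(\norm Y_\U^2+\norm Y_\U^{r+1})$ by \eqref{eq:Psi}. Lemma \ref{lem:comp}(a) with $\dot\phi=c$ yields, for any $\phi_0$,
\begin{equation}\label{eq:crude}
\norm{V(t)-v_{\phi_0+c(t-a)}-Y(t)}^2\le e^{K(t-a)}\Big(\norm{V(a)-v_{\phi_0}}^2+C\int_a^t\big(\norm Y_\U^2+\norm Y_\U^{r+1}\big)\dd t'\Big).
\end{equation}
With the adapted phase we obtain a bound that is uniform in time.

\begin{theorem}\label{thm:path}
There are $\rho_0,C_0>0$, independent of $a$ and $b$, such that the following holds. If $\norm{V(a)-v_{\phi_0}}\le\rho_0$ and $[N]_{[a,b]}\le\rho_0$, then for a suitable phase $\phi(t)$,
\[
\norm{V(t)-v_{\phi(t)}}\le e^{-\kappa(t-a)/2}\norm{V(a)-v_{\phi_0}}+C_0[N]_{[a,b]},\qquad a\le t\le b .
\]
The same holds for the wake equation, with $v_\infty$ in place of $v_{\phi_0}$ and $v_{\phi(t)}$.
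\end{theorem}

\begin{proof}
Let $\beta=[N]_{[a,b]}\le1$ and $u=Y$, and solve \eqref{eq:phase} with $\phi(a)=\phi_0$. Lemma \ref{lem:conv} gives $\norm u_\U\le C\beta$ and $J\le C\beta^2$. As long as $\norm u+\norm z\le\rho$, Lemma \ref{lem:comp}(b) implies
\[
\norm{u(t)}+\norm{z(t)}\le e^{-\kappa(t-a)/2}\norm{z(a)}+C_0\beta .
\]
If $\rho_0\le1$ and $(1+C_0)\rho_0<\rho$, then by continuity the level $\rho$ is never reached.
\end{proof}

Conversely, a large and fast increment of the driver moves the solution away from $\Gamma$, wherever the wave is.

\begin{lemma}\label{lem:kick}
Let $\delta>0$ and $h\in\cC$ with $h(1)\ne0$. There are $R>0$, $\Delta\in(0,1]$ and an open neighbourhood $\mathcal N\subset\cC$ of $h^*=Rh(\cdot/\Delta)$ such that every solution whose driver satisfies $\theta_aN\in\mathcal N$ has
\[
\max\{\dist(V(a),\Gamma),\dist(V(a+\Delta),\Gamma)\}>\delta .
\]
\end{lemma}

\begin{proof}
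Choose $R$ with $\norm{(R|h(1)|-2\norm v_\infty)_+}>5\delta$. Then $\dist(v_\phi+Rh(1),\Gamma)>5\delta$ for all $\phi$. By Lemma \ref{lem:conv}(b) there is $M$ such that, for all small $\Delta$, the convolution $Y=Y_0^{h^*}$ satisfies
\[
\norm{Y(\Delta)-Rh(1)}<\delta,\qquad\sup_{0\le t\le\Delta}\norm{Y(t)}_\U<M .
\]
Fix such a $\Delta$ with $e^{K\Delta}(4\delta^2+C\Delta(M^2+M^{r+1}))\le9\delta^2$, where $C$ is the constant in \eqref{eq:crude}. By Lemma \ref{lem:conv}(a), the two strict inequalities persist on a neighbourhood $\mathcal N$ of $h^*$. If $\dist(V(a),\Gamma)\le\delta$, pick $\phi_0$ with $\norm{V(a)-v_{\phi_0}}\le2\delta$. Then \eqref{eq:crude} puts $V(a+\Delta)$ within $4\delta$ of $v_{\phi_0+c\Delta}+Rh(1)$.
\end{proof}

\subsection{The response of the wake}
Assumption \ref{as:wake} is in force for the rest of Section \ref{sec:path}.

\begin{lemma}\label{lem:wake}
Let $s\ge0$.
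\begin{enumerate}[(a)]
\item If $h$ is quiet, then $\sup_{a\le t\le t_0}\norm{u_s^{h,a}(t)}\to0$ as $t_0\to-\infty$, the supremum being over $a$ and $t$. As $a\to-\infty$, $u_s^{h,a}$ converges in $L^2$, locally uniformly in time, to a solution $u_s^h$ of \eqref{eq:wakes} on $\R$.
\item Let $x,\varrho>0$ and $sx<\delta_*$. There are $\ell,\beta>0$ such that every solution of \eqref{eq:wakes} with $\norm{u(0)}\le x$ and $[h]_{[0,\ell]}<\beta$ satisfies $\norm{u(\ell)}\le\varrho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0$ both parts follow from \eqref{eq:linbound} and $\norm{e^{-tB}}\le e^{-\kappa t}$. For $s>0$ we may rescale to $s=1$.

(a) The first claim follows from Theorem \ref{thm:path}. Choose $t_0$ so that the supremum is at most $\rho/3$. For $a<a'<t_0$, apply Lemma \ref{lem:comp} to $z=u_1^{h,a}-u_1^{h,a'}$, for which $G=0$. Part (b) of that lemma gives $\norm{z(t)}^2\le\rho^2e^{-\kappa(t-a')}$ on $[a',t_0]$. Part (a) then shows that $u_1^{h,a}$ is Cauchy in $C(I;L^2)\cap L^{r+1}(I;\U)$ for every compact interval $I$. We can therefore pass to the limit in the equation.

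(b) Let $\bar u$ be the solution without noise that starts from $u(0)$. As $x<\delta_*$, there is $\ell$ such that $\norm{\bar u(\ell)}\le\varrho/4$ for all these initial values. Lemma \ref{lem:comp}(a), with comparison path $0$, bounds $\int_0^\ell\norm{\bar u}_{r+1}^{r+1}\dd t$ in terms of $x$ and $\ell$. Now compare $u$ with $\bar u+Y$, where $Y=Y_0^h$. Then $G=f(v_\infty+\bar u+Y)-f(v_\infty+\bar u)+\omega Y$, so
\[
\Psi(G)\le C\big(Y^2+|Y|^{r+1}+|Y|^{(r+1)/r}|\bar u|^{(r+1)(r-1)/r}\big).
\]
By H\"older's inequality, $\int_0^\ell J\dd t\to0$ as $[h]_{[0,\ell]}\to0$, uniformly in $\norm{u(0)}\le x$. Lemma \ref{lem:comp}(a) finishes the proof.
\end{proof}

We call $u_s^h$ the \emph{response} to $h$. It satisfies $u_s^h(t)=u_s^{\theta_th}(0)$ and $u_s^0=0$. We abbreviate $u^h=u_1^h$.

\subsection{Reduction to the wake}
\begin{definition}
Let $W_n\in\cC$ and $T_n\to\infty$. A compact set $\cK\subset\cC$ of quiet paths is the \emph{limit set} of $(W_n,T_n)$ if $W_n\to0$ in $\cC$ and $\{\theta_tW_n:0\le t\le T_n\}\to\cK$ in Hausdorff distance.
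\end{definition}

\begin{theorem}\label{thm:reduction}
Let $(W_n,T_n)$ have limit set $\cK$, and let $0<s_n\to s\in[0,\infty)$. Let $V_n$ be the solution with driver $s_nW_n$ and $V_n(0)=v$. Then for every $x>0$ with $sx<\delta_*$,
\[
x\wedge\sup_{0\le t\le T_n}\frac{\dist(V_n(t),\Gamma)}{s_n}\;\longrightarrow\;x\wedge\sup_{h\in\cK}\norm{u_s^h(0)} .
\]
\end{theorem}

Fix $\varrho>0$ with $\varrho s_n\le\rho/8$ for all $n$. The next lemma identifies the solution near a given time, provided that it has regularly come close to a distant translate of $v$ in the past.

\begin{lemma}\label{lem:key}
Let $\tilde W_n\to h$ in $\cC$ with $h$ quiet. Let $\tilde V_n$ be solutions with drivers $s_n\tilde W_n$ on intervals that exhaust $\R$. Suppose there is $L>0$ such that for every $a\le0$ one can find $t_n\in[a-2L,a]$ and $\phi_n^0\to\infty$ with
\[
\norm{\tilde V_n(t_n)-v_{\phi_n^0}}\le\varrho s_n\qquad\text{for all large }n .
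\]
Then for all $b,\beta>0$ there are $\phi_n\in C^1([-b,b])$ with $\min\phi_n\to\infty$ such that, for large $n$ and all $|t|\le b$,
\begin{equation}\label{eq:key}
\norm{\tilde V_n(t)-v_{\phi_n(t)}-s_nu_s^h(t)}\le\beta s_n,\qquad|\dot\phi_n(t)-c|\le\beta .
\end{equation}
In particular, $s_n^{-1}\dist(\tilde V_n(t),\Gamma)\to\norm{u_s^h(t)}$ for every $t\in\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wake}(a), choose $t_0\le-b$ such that $\norm{u_s^{h,a'}(t)}\le\varrho$ whenever $a'\le t\le t_0$. Let $a<t_0$, to be chosen last, and put $a'=a-2L$ and
\[
u=u_s^{h,a'},\qquad Y_n=Y_{a'}^{\tilde W_n-h},\qquad u_n=s_n(u+Y_n).
\]
Then $Y_n\to0$ in $C([a',b];\U)$, and $u_n$ solves an equation with driver $s_n\tilde W_n$ and $g=s_n(g_s(u)-\omega Y_n)$. We apply Lemma \ref{lem:comp} to $\tilde V_n$ and $u_n$ on $[t_n,b]$, with the phase $\phi_n$ solving \eqref{eq:phase} and $\phi_n(t_n)=\phi_n^0$. For large $n$ we have $\norm{z_n(t_n)}\le3\varrho s_n$, and
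\[
\frac{G_n}{s_n}=\frac{f(v_{\phi_n}+s_n(u+Y_n))-f(v_{\phi_n})}{s_n}-g_s(u)+\omega Y_n .
\]
Let $w_n=|u|+|Y_n|$. Since $|g_s(u)|\le C(|u|+s^{r-1}|u|^r)$ and $s\le2s_n$ for large $n$, we have $|G_n|\le C(s_nw_n+(s_nw_n)^r)$. By \eqref{eq:Psi},
\begin{equation}\label{eq:dom}
s_n^{-2}\Psi(G_n)\le C(w_n^2+w_n^{r+1}),
\end{equation}
and the right-hand side converges in $L^1([a',b]\times\mathcal O)$.

By \eqref{eq:dom} and Lemma \ref{lem:comp}(a), $\norm{z_n}$ is bounded on $[t_n,b]$ uniformly in $n$. Hence so is $\dot\phi_n$, and $\min\phi_n\to\infty$. Thus $v_{\phi_n}\to v_\infty$ almost everywhere. Along any subsequence on which $Y_n\to0$ almost everywhere, $G_n/s_n\to0$ almost everywhere. As $\Psi(G_n)\le G_n^2$, dominated convergence with the majorants \eqref{eq:dom} gives
\[
\int_{t_n}^bJ_n\dd t=o(s_n^2).
\]

On $[t_n,t_0]$ we have $\norm{u_n}\le2\varrho s_n\le\rho/4$ for large $n$, while $\norm{z_n(t_n)}\le3\rho/8$. By continuity, Lemma \ref{lem:comp}(b) applies on all of this interval. Using part (a) on $[t_0,b]$, we obtain
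\[
\limsup_{n\to\infty}\sup_{t_0\le t\le b}\frac{\norm{z_n(t)}^2}{s_n^2}\le9\varrho^2e^{-\kappa(t_0-a)}e^{K(b-t_0)} .
\]
As $a\to-\infty$, the right-hand side tends to $0$ and $u\to u_s^h$ uniformly on $[-b,b]$. Since $|\dot\phi_n-c|\le C\norm{z_n}$, a sufficiently negative $a$ gives \eqref{eq:key}. The last claim follows from Lemma \ref{lem:geom}(b), because $\beta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Put $\tau_n=T_n\wedge\inf\{t:\dist(V_n(t),\Gamma)>xs_n\}$. By continuity, the left-hand side in the theorem equals
\[
M_n=s_n^{-1}\max_{t\le\tau_n}\dist(V_n(t),\Gamma).
\]
Since $W_n\to0$, estimate \eqref{eq:crude} shows that
\begin{equation}\label{eq:initial}
\sup_{0\le t\le b}\norm{V_n(t)-v_{ct}}=o(s_n)\qquad\text{for every fixed }b .
\end{equation}

\emph{Step 1: a uniform return time.} Take $\ell$ and $\beta$ from Lemma \ref{lem:wake}(b). The open sets $\{h:[h]_{[t,t+\ell]}<\beta\}$, $t\ge0$, cover $\cK$, and finitely many suffice. So there is $L>0$ such that for all $h\in\cK$,
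\begin{equation}\label{eq:return}
\max_{0\le t\le L}\norm{u_s^h(t)}\le x\quad\Longrightarrow\quad\min_{0\le t\le L}\norm{u_s^h(t)}\le\varrho/2 .
\end{equation}

\emph{Step 2: the solution keeps returning and the wave keeps advancing.} Call an integer $k\ge0$ \emph{good} for $V_n$ if
\[
\norm{V_n(t)-v_\phi}\le\varrho s_n\qquad\text{for some }t\in[kL,(k+1)L]\text{ and }\phi\ge ckL/2 .
\]
We claim that for large $n$, every $k$ with $(k+1)L\le\tau_n$ is good. Otherwise, along a subsequence, there is a first such index $k_n$ that is not good. By \eqref{eq:initial}, $k_n\to\infty$. Passing to a further subsequence, $\theta_{k_nL}W_n\to h\in\cK$. All earlier indices are good, so Lemma \ref{lem:key} applies to $\tilde V_n=V_n(k_nL+\cdot)$. As $(k_n+1)L\le\tau_n$, it gives $\norm{u_s^h(t)}\le x$ for all $t\le L$. By \eqref{eq:return} there is $t^*\in[0,L]$ with $\norm{u_s^h(t^*)}\le\varrho/2$.

By Lemma \ref{lem:geom}(a) there is $C_1$ such that $\norm{v_\chi-v}\le(x+2\varrho)\sup_ns_n$ implies $|\chi|\le C_1$. Fix an integer $j\geq1$ with
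\[
\tfrac34c(j-1)L-C_1\ge\tfrac12cjL ,
\]
and use \eqref{eq:key} with $b=jL$ and tolerance $\min\{\varrho/2,c/4\}$. Then $\norm{\tilde V_n(t^*)-v_{\phi_n(t^*)}}\le\varrho s_n$ for large $n$. Since $k_n-j$ is good, there are $t_n'\in[-jL,-(j-1)L]$ and $\phi_n'\ge c(k_n-j)L/2$ with $\norm{\tilde V_n(t_n')-v_{\phi_n'}}\le\varrho s_n$. Comparing with \eqref{eq:key} gives $|\phi_n(t_n')-\phi_n'|\le C_1$. Therefore
\[
\phi_n(t^*)\ge\phi_n'-C_1+\tfrac34c(j-1)L\ge ck_nL/2 .
\]
So $k_n$ is good after all, and the claim is proved.

\emph{Step 3: conclusion.} By Step 2 and Lemma \ref{lem:key}, along any subsequence,
\begin{equation}\label{eq:local}
t_n\le\tau_n,\quad t_n\to\infty,\quad\theta_{t_n}W_n\to h\qquad\Longrightarrow\qquad s_n^{-1}\dist(V_n(t_n),\Gamma)\to\norm{u_s^h(0)} .
\end{equation}
Apply this to times $t_n$ at which $M_n$ is attained, using \eqref{eq:initial} if they stay bounded. Since every subsequence of $\theta_{t_n}W_n$ has a limit point in $\cK$, we get $\limsup M_n\le x\wedge\sup_{h\in\cK}\norm{u_s^h(0)}$.

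Conversely, let $0\ne h\in\cK$. There are $t_n\le T_n$ with $\theta_{t_n}W_n\to h$, and $t_n\to\infty$ because $W_n\to0$. Whenever $M_n<x$ we have $\tau_n=T_n\ge t_n$. Hence \eqref{eq:local} gives $\liminf M_n\ge x\wedge\norm{u_s^h(0)}$.
\end{proof}

\section{Application to self-similar processes}\label{sec:appl}
From now on $V$ is the solution with driver $\eps X$ and $V(0)=v$, where $X$ is a random element of $\cC$. Note that $\{\tau_\delta\ge T\}=\{D_\eps(T)\le\delta\}$. We are mainly interested in two drivers. Both are $H$-self-similar with stationary increments.

\textbf{(G)} \emph{Fractional Brownian motion.} Here $0<\eta<H<1$, and $X$ is the centred $\U$-valued Gaussian process with
\[
\E\ip{X(t)}e\ip{X(t')}{e'}=\tfrac12\big(|t|^{2H}+|t'|^{2H}-|t-t'|^{2H}\big)\ip{Qe}{e'},\qquad e,e'\in L^2,
\]
where $Q\neq0$ is the covariance operator of $X(1)$. We write $\cH\subset\cC$ for its Cameron--Martin space. All its elements are quiet (Proposition \ref{prop:G}).

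\textbf{(S)} \emph{Linear fractional stable motion.} Here $1<\alpha<2$, $1/\alpha<H<1$ and $\eta<\mu:=H-1/\alpha$. Let $\Lambda\ne0$ be the L\'evy measure of a symmetric $\alpha$-stable law on $\U$. Thus $\Lambda$ is symmetric, $\Lambda(bO)=b^{-\alpha}\Lambda(O)$ for $b>0$, and $\Lambda\{\norm y_\U>1\}<\infty$. Let $\Pi$ be a Poisson random measure on $\R\times\U$ with intensity $\mathrm dt\otimes\Lambda$ and atoms $(t_i,y_i)$. Then $X$ is the compensated integral
\[
X(t)=\int k_t(t')\,y\,\Pi(\mathrm dt',\mathrm dy),\qquad k_t(t')=(t-t')_+^\mu-(-t')_+^\mu .
\]
A single jump $y$ at time $0$ contributes the quiet path $h_y(t)=t_+^\mu y$, and $[h_y]_\R\le\norm y_\U$.

\subsection{Bounds for every wave speed}
\begin{theorem}\label{thm:general}
\begin{enumerate}[(a)]
\item If $X$ has stationary increments, then for all $\eps,T>0$ and $0<\delta\le C_0\rho_0$,
\[
\P(D_\eps(T)>\delta)\le\lceil T\rceil\,\P\Big([X]_{[0,1]}>\frac\delta{2C_0\eps}\Big).
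\]
\item If $X$ is $H$-self-similar for some $H>0$, then as $T\to0$ and $\eps T^H\to0$,
\[
\frac{D_\eps(T)}{\eps T^H}\to\sup_{0\le t\le1}\dist(X(t),\R\psi)\qquad\text{in distribution}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use Theorem \ref{thm:path}, the inequality $[X]_{[0,T]}\le2\max_{0\le k<\lceil T\rceil}[X]_{[k,k+1]}$, and a union bound.

(b) Put $s=\eps T^H$. By self-similarity we may replace the driver by $sX(\cdot/T)$. For each path of $X$, \eqref{eq:crude} and Lemma \ref{lem:conv}(b) give $V(Tt)=v_{cTt}+sX(t)+o(s)$, uniformly in $t\in[0,1]$. Now apply Lemma \ref{lem:geom}(b) along convergent sequences of times in $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:order}
Let $c\ge0$ and $\delta>0$. There are constants $k_1,k_2\in(0,\infty)$, depending on $\delta$ and on the law of $X$, such that the following holds as $\eps\to0$. In case \textup{(G)},
\[
\P\big(e^{k_1/\eps^2}\le\tau_\delta\le e^{k_2/\eps^2}\big)\to1 .
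\]
In case \textup{(S)}, for every $t>0$,
\[
\limsup\P(\eps^\alpha\tau_\delta<t)\le k_1t,\qquad\limsup\P(\eps^\alpha\tau_\delta>t)\le e^{-k_2t}.
\]
\end{theorem}

\begin{proof}
The tail $\P([X]_{[0,1]}>b)$ is at most $Ce^{-b^2/C}$ in case (G), by Fernique's theorem. It is at most $Cb^{-\alpha}$ in case (S), by Proposition \ref{prop:S}. The lower bounds on $\tau_\delta$ follow from Theorem \ref{thm:general}(a), applied to $\delta\wedge C_0\rho_0$.

For the upper bound in case (G), pick $h\in\cH$ with $h(1)\ne0$, and take $h^*$ and $\mathcal N$ from Lemma \ref{lem:kick}. By self-similarity, $h^*\in\cH$. Define $T$ by $\eps\sqrt{2\log T}=\norm{h^*}_\cH$. By Proposition \ref{prop:G}, with probability tending to one, $\theta_a(\eps X)\in\mathcal N$ for some $a\in[0,T]$. Then $\tau_\delta\le T+1$.

In case (S), apply Lemma \ref{lem:kick} to $h_{y_0}$ with $y_0\ne0$ in the support of $\Lambda$. Then $h^*=h_y$ for a positive multiple $y$ of $y_0$. So the open set $O=\{y:h_y\in\mathcal N\}$ has $\Lambda(O)>0$. For $T=t\eps^{-\alpha}$, the driver $\eps X$ has the law of $t^{1/\alpha}W_T$, with $W_T$ as in Proposition \ref{prop:S}. That proposition gives
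\[
\limsup\P(\tau_\delta>T+1)\le\P\big(t^{1/\alpha}y_i\notin O\text{ whenever }0<t_i<1\big)=e^{-t\Lambda(O)} .
\]
As $t$ is arbitrary, the claim follows.
\end{proof}

\subsection{Exact laws for waves of non-zero speed}
We now impose Assumption \ref{as:wake}. In case (G), define the largest response of the wake and the quasipotential by
\[
\mathcal R(s)=\sup\{\norm{u^h(0)}:\norm h_\cH\le s\},\qquad
\mathcal I(\delta)=\inf\{\tfrac12\norm h_\cH^2:\norm{u^h(0)}>\delta\}.
\]
Define $\sigma>0$ by
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\sup_{\norm e=1}\int_\R\norm{Q^{1/2}(B+i\xi)^{-1}e}^2\,|\xi|^{1-2H}\dd\xi ,
\end{equation}
where $e$ is real and $\Gamma(2H+1)$ is a value of the Gamma function. This is the largest eigenvalue of the covariance of the stationary solution of $\mathrm dZ=-BZ\dd t+\mathrm dX$.

\begin{theorem}\label{thm:gauss}
Suppose that Assumptions \ref{as:f}--\ref{as:wake} hold and that $X$ is as in \textup{(G)}. Let $\eps\to0$ and $T\to\infty$ with $\eps\sqrt{2\log T}\to s\in[0,\infty)$. Then, in probability,
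\begin{align}
\frac{D_\eps(T)}{\eps\sqrt{2\log T}}&\to\sigma&&\text{if }s=0,\label{eq:G0}\\
D_\eps(T)\wedge\delta&\to\mathcal R(s)\wedge\delta&&\text{if }s>0\text{ and }\delta<\delta_*.\label{eq:Gs}
\end{align}
Moreover $0<\mathcal I<\infty$ on $(0,\delta_*)$, and at every continuity point $\delta\in(0,\delta_*)$ of $\mathcal I$,
\[
\eps^2\log\tau_\delta\to\mathcal I(\delta)\qquad\text{in probability}.
\]
\end{theorem}

\begin{proof}
Write $\eps X=\eps\sqrt{2\log T}\,W_T$. By Proposition \ref{prop:G}, every sequence $(\eps_n,T_n)$ has a subsequence along which, almost surely, $(W_{T_n},T_n)$ has the unit ball $\cK$ of $\cH$ as its limit set. Theorem \ref{thm:reduction} gives \eqref{eq:Gs}, because $su_s^h=u^{sh}$. It also gives \eqref{eq:G0}, with limit $\sup_{h\in\cK}\norm{u_0^h(0)}$.

To compute this limit, let $a\to-\infty$ in \eqref{eq:conv}. This gives $u_0^h(0)=-\int_{-\infty}^0Be^{tB}h(t)\dd t$. Let $Z$ be the same integral with $X$ in place of $h$. The functional $h\mapsto\ip{u_0^h(0)}e$ is an absolutely convergent integral of point evaluations. Its squared norm on $\cH$ is therefore $\E\ip Ze^2$. Now use the spectral representation
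\[
\tfrac12\big(|t|^{2H}+|t'|^{2H}-|t-t'|^{2H}\big)=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\int_\R\frac{(e^{it\xi}-1)(e^{-it'\xi}-1)}{|\xi|^{1+2H}}\dd\xi
\]
and the identity $-\int_{-\infty}^0Be^{tB}(e^{it\xi}-1)\dd t=i\xi(B+i\xi)^{-1}$. Taking the supremum over $e$ yields \eqref{eq:sigma}.

For the lifetime, let $\vartheta>0$ and $T=e^{\vartheta/\eps^2}$, so that $s=\sqrt{2\vartheta}$. If $\vartheta>\mathcal I(\delta)$, then $\mathcal R(s)>\delta$. So \eqref{eq:Gs}, at a level in $(\delta,\delta_*)$, gives $\P(\tau_\delta<T)\to1$. If $\vartheta<\mathcal I(\delta')$ for some $\delta'<\delta$, then $\mathcal R(s)\le\delta'$, and \eqref{eq:Gs} gives $\P(\tau_\delta\ge T)\to1$. These two statements prove the limit at continuity points. Together with Theorem \ref{thm:order}, they also show that $\mathcal I$ is positive and finite on $(0,\delta_*)$.
\end{proof}

\begin{remark}
A diagonal argument applied to \eqref{eq:G0} and \eqref{eq:Gs} shows that $\mathcal R(s)\sim\sigma s$ as $s\to0$. Consequently $\mathcal I(\delta)\sim\delta^2/(2\sigma^2)$ as $\delta\to0$.
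\end{remark}

In case (S), let $m_s(y)=\sup_{t\ge0}\norm{u_s^{h_y}(t)}$ be the peak of the response to a single jump. Thus $m_1(y)$ is the largest $L^2$-norm attained by the solution of the deterministic problem
\[
\partial_tu=Au+f(v_\infty+u)-f(v_\infty)+\mu t^{\mu-1}y,\qquad u(0)=0,
\]
and $m_0(y)$ is the same quantity for its linearisation. Put
\[
\lambda(\delta)=\Lambda\{y:m_1(y)>\delta\},\qquad\lambda_0=\Lambda\{y:m_0(y)>1\}.
\]

\begin{theorem}\label{thm:stable}
Suppose that Assumptions \ref{as:f}--\ref{as:wake} hold and that $X$ is as in \textup{(S)}. Then $\lambda_0\in(0,\infty)$, and as $T\to\infty$ and $\eps T^{1/\alpha}\to0$,
\[
\P\big(D_\eps(T)\le x\,\eps T^{1/\alpha}\big)\to\exp(-\lambda_0x^{-\alpha}),\qquad x>0 .
\]
Moreover $0<\lambda<\infty$ on $(0,\delta_*)$, and at every continuity point $\delta\in(0,\delta_*)$ of $\lambda$, as $\eps\to0$,
\[
\P(\eps^\alpha\tau_\delta\ge t)\to e^{-\lambda(\delta)t},\qquad t>0 .
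\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:path} and \eqref{eq:linbound}, $m_s(y)\le C\norm y_\U$ for small $y$. So $\lambda(\delta)$ and $\lambda_0$ are finite. The function $m_0$ is homogeneous of degree one and positive away from $0$, so $\lambda_0>0$.

Let $T\to\infty$ and $\eps T^{1/\alpha}\to s\in[0,\infty)$. The driver $\eps X$ has the law of $\eps T^{1/\alpha}W_T$, with $W_T$ as in Proposition \ref{prop:S}. As before, we apply Theorem \ref{thm:reduction} along almost surely convergent subsequences, now with the random limit set $\cK_\Pi$. For every $x'>0$ with $sx'<\delta_*$ we obtain
\[
x'\wedge\frac{D_\eps(T)}{\eps T^{1/\alpha}}\to x'\wedge M\quad\text{in distribution},\qquad M=\sup_{i:\,0<t_i<1}m_s(y_i).
\]
Since $\Pi$ is Poisson, $\P(M\le x)=\exp(-\Lambda\{m_s>x\})$.

For $s=0$ we have $\Lambda\{m_0>x\}=\lambda_0x^{-\alpha}$, which proves the first limit. For $s>0$ we have $m_s(y)=s^{-1}m_1(sy)$, so $\Lambda\{m_s>x\}=s^\alpha\lambda(sx)$. Taking $T=t\eps^{-\alpha}$ and $x=\delta t^{-1/\alpha}$ proves the second limit. Theorem \ref{thm:order} now shows that $\lambda$ is positive at its continuity points, and hence on all of $(0,\delta_*)$.
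\end{proof}

The Hurst index thus enters the long-time laws only through the constants. The time scale itself is set by the tails of the noise.

\begin{remark}\label{rem:standing}
The limit \eqref{eq:G0} can fail for standing waves. Let $c=0$, as for the Nagumo front with $a=\frac12$. Differentiating \eqref{eq:wave} shows that $\psi\in D(A)$ and $A\psi=-f'(v)\psi$. Take $X=b^H\psi$, where $b^H$ is a scalar fBm. Apply Lemma \ref{lem:comp}(a) with $\phi=0$, $u=\eps X$ and $g=f'(v)u$. By dominated convergence $\int_0^TJ\dd t=o(\eps^2)$, so $V=v+\eps b^H\psi+o(\eps)$ on $[0,T]$. Lemma \ref{lem:geom}(b) gives $D_\eps(T)=o(\eps)$ for every fixed $T$. The same therefore holds in probability if $T\to\infty$ slowly enough, whereas \eqref{eq:sigma} is positive. A standing wave need not leave the region where the noise acts, and we do not determine the constant in its lifetime.
\end{remark}

\appendix
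\section*{Appendix}
\section{Limit sets of increments}
Scalar versions of the following two results go back to \cite{Wang} and \cite{Rootzen}. We need them in $\cC$ and include the proofs.

\begin{proposition}\label{prop:G}
In case \textup{(G)}, the unit ball $\cK$ of $\cH$ is compact in $\cC$ and consists of quiet paths. Let $W_T=X/\sqrt{2\log T}$. As $T\to\infty$, we have $W_T\to0$ and $\{\theta_tW_T:0\le t\le T\}\to\cK$ in Hausdorff distance, in probability.
\end{proposition}

\begin{proof}
By Kolmogorov's criterion, the law of $X$ is a centred Gaussian measure on $\cC$. We use two facts from \cite[Chapters 3 and 4]{Bogachev}. First, $\cK$ is compact, so the topology of $\cC$ agrees on $\cK$ with the weak topology of $\cH$. Second, Borell's isoperimetric inequality states that $\P(X\in O)\ge\frac12$ implies $\P(X\in O+b\cK)\ge\Phi(b)$ for $b\ge0$, where $\Phi$ is the standard normal distribution function.

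Consider the functionals $\xi(h)=\sum_{j=1}^m\ip{h(t_j)}{e_j}$ with $e_j\in L^2$. They separate points, so their representers $h_\xi=\E[\xi(X)X]$ are dense in $\cH$. The shifts act unitarily on $\cH$, and
\begin{equation}\label{eq:mix}
(\theta_th_\xi,h_{\xi'})_\cH=\E[\xi(X)\xi'(\theta_tX)]=O(|t|^{2H-2})\qquad\text{as }|t|\to\infty .
\end{equation}
Hence $\theta_th\to0$ weakly for every $h\in\cH$. In particular, every $h\in\cH$ is quiet and $\cH$ is infinite-dimensional.

Put $b=\sqrt{2\log T}$. Fix $m$ and $\beta>0$, and let $O=\{h:[h]_{[-m,m+1]}\le\beta b\}$. For large $T$ we have $\P(X\in O)\ge\frac12$. The probability that $\theta_kX\notin O+b\cK$ for some integer $k\in[0,T]$ is then at most
\[
(T+1)(1-\Phi(b))\le\frac{T+1}{Tb}\to0 .
\]
As $\cK$ is shift invariant, off this event every $\theta_tW_T$ with $t\in[0,T]$ is within $\beta$ of $\cK$ in the seminorm $[\cdot]_{[-m,m]}$. Thus $\sup_{t\le T}\dist(\theta_tW_T,\cK)\to0$ in probability.

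For the converse, let $\norm{h_\xi}_\cH=1$. The variables $\xi_k=\xi(\theta_kX)$ form a stationary standard Gaussian sequence. Given $q\in(0,1)$, \eqref{eq:mix} provides $\ell$ such that their correlations at lags $\ge\ell$ are at most $q$. By Slepian's lemma, $\max_{k\le T/\ell}\xi_{k\ell}$ stochastically dominates $\sqrt q\,\zeta+\sqrt{1-q}\max_{k\le T/\ell}\zeta_k$, with independent standard normal variables $\zeta,\zeta_k$. Therefore $\max_{k\le T}\xi(\theta_kW_T)\ge1-o(1)$ in probability.

The only point of the compact set $\cK$ with $\xi\ge1$ is $h_\xi$. So the maximising shift $\theta_kW_T$, which is close to $\cK$, converges to $h_\xi$ in probability. These $h_\xi$ are dense in the unit sphere of $\cH$, which is weakly dense in $\cK$. Hence $\cK$ has arbitrarily fine finite nets consisting of such points, and the proof is complete.
\end{proof}

\begin{proposition}\label{prop:S}
In case \textup{(S)}, $X$ has paths in $\cC$ and $\P([X]_{[0,1]}>b)\le Cb^{-\alpha}$. The set
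\[
\cK_\Pi=\{0\}\cup\{\theta_th_{y_i}:t\in\R,\ 0<t_i<1\}
\]
is almost surely compact. The process $W_T(t)=T^\mu X(t/T)$ has the law of $T^{-1/\alpha}X$. As $T\to\infty$, we have $W_T\to0$ and $\{\theta_tW_T:0\le t\le T\}\to\cK_\Pi$ in Hausdorff distance, in probability.
\end{proposition}

\begin{proof}
The identity in law is self-similarity. As $H<1$, we can choose $q>1/\alpha$ with $q(2-\alpha)<1-2\mu$. For $\beta>0$, the set
\[
E_\beta=\{(t',y):\norm y_\U>\beta(1+|t'|)^q\}
\]
has intensity $C\beta^{-\alpha}<\infty$. By symmetry of $\Lambda$,
\[
X(t)=X^\beta(t)+\sum_{(t_i,y_i)\in E_\beta}k_t(t_i)y_i ,
\]
where $X^\beta$ is the compensated integral over the complement of $E_\beta$.

The space $\U$ has type $2$. So the second moment of a compensated Poisson integral is at most a constant times the integral of the squared norm of its integrand; for simple integrands this is the type $2$ inequality for independent centred summands \cite[Chapter 9]{LT}. Also $\int_{\norm y_\U\le b}\norm y_\U^2\dd\Lambda=Cb^{2-\alpha}$. For $t,\tilde t\in[-1,2]$ we obtain
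\begin{equation}\label{eq:second}
\E\norm{X^\beta(t)-X^\beta(\tilde t)}_\U^2\le C\beta^{2-\alpha}\int_\R|k_t-k_{\tilde t}|^2(t')\,(1+|t'|)^{q(2-\alpha)}\dd t'\le C\beta^{2-\alpha}|t-\tilde t|^{1+2\mu}.
\end{equation}
On $|t'|\le3$ the last step uses $\int|k_t-k_{\tilde t}|^2=C|t-\tilde t|^{1+2\mu}$. On $t'<-3$ it uses $|k_t-k_{\tilde t}|\le C|t-\tilde t||t'|^{\mu-1}$ and $\mu<\frac12$. Kolmogorov's criterion and stationarity of increments show that $X\in\cC$, and that $\E[X^\beta]_{[0,1]}^2\le C\beta^{2-\alpha}$. Taking $\beta=b$ and applying Chebyshev's inequality on the event $\Pi(E_b)=0$ proves the tail bound.

Let $W_T^\beta(t)=T^\mu X^\beta(t/T)$. By \eqref{eq:second} and Kolmogorov's criterion, $\E[W_T^\beta]_I^2\le C\beta^{2-\alpha}/T$ for every interval $I\subset[-T,2T]$ of length $2$. Summing over $O(T)$ such intervals gives, for large $T$,
\begin{equation}\label{eq:small}
\E[W_T^\beta]_{[-T/2,\,3T/2]}^2\le C\beta^{2-\alpha}.
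\end{equation}
Moreover
\[
\theta_tW_T=\theta_tW_T^\beta+\Sigma_T(t),\qquad\Sigma_T(t)=\sum_{(t_i,y_i)\in E_\beta}\theta_{t-Tt_i}h_{y_i}.
\]
The sum is finite, and almost surely the $t_i$ are distinct and different from $0$ and $1$. As $T\to\infty$ with $t\in[0,T]$, at most one of the shifts $t-Tt_i$ can stay bounded, and only if $0<t_i<1$. Each map $t\mapsto\theta_th_y$ is continuous and tends to $0$ at $\pm\infty$. Hence, almost surely, $\Sigma_T(0)\to0$, and $\{\Sigma_T(t):0\le t\le T\}$ converges to the compact set $\cK_\Pi^\beta$, defined like $\cK_\Pi$ but using only the atoms in $E_\beta$.

The omitted atoms with $0<t_i<1$ satisfy $\norm{y_i}_\U\le2^q\beta$, so the paths they contribute lie within $2^q\beta$ of $0$. Thus $\cK_\Pi$ is compact and $\cK_\Pi^\beta\to\cK_\Pi$ as $\beta\to0$. By \eqref{eq:small}, letting first $T\to\infty$ and then $\beta\to0$ finishes the proof.
\end{proof}

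\section{The radius of attraction for the Nagumo equation}
\begin{proposition}\label{prop:nagumo}
In Example \ref{ex:nagumo} with $0<a<\frac12$, we have $\delta_*=\infty$.
\end{proposition}

\begin{proof}
Without noise, the wake equation is $u_t=u_{xx}-F'(u)$, where $F(u)=-\int_0^uf(1+w)\dd w$. The quartic $F$ has local minima at $0$ and $-1$, with $F''(0)>0$ and $F(-1)=(1-2a)/12>0$. Hence $ku^2\le F(u)\le C(u^2+u^4)$ for some $k>0$. For $t>0$ the solution is smooth and lies in $H^2(\R)$, and the energy $E=\int(\frac12u_x^2+F(u))\dd x$ satisfies $\dot E=-\norm{u_t}^2$.

Let $\norm{u(0)}\le R$. By \eqref{eq:energy} and \eqref{eq:pt1}, $\int_0^1E\dd t\le E_R$ for a constant $E_R$ depending only on $R$. So $E(t)\le E_R$ for $t\ge1$. Next, $(F(u)-\frac12u_x^2)_x=-u_tu_x$. Integrating from $-\infty$ to a point where $|u(t,\cdot)|$ is maximal gives
\[
k\norm{u(t)}_\infty^2\le\norm{u_t}\norm{u_x}\le\sqrt{2E_R}\,\norm{u_t},\qquad\text{so}\qquad\int_1^\infty\norm{u(t)}_\infty^4\dd t\le\frac{2E_R^2}{k^2}.
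\]
Choose $\beta,k'>0$ with $uF'(u)\ge k'u^2$ for $|u|\le\beta$. Then $\norm{u(t_1)}_\infty\le\beta$ at some time $t_1\ge1$ that is bounded in terms of $R$. The maximum principle preserves this bound. It follows that $\norm{u(t)}\le e^{-k'(t-t_1)}\sqrt{E_R/k}$ for $t\ge t_1$, which is the required uniform decay.
\end{proof}

\end{document}
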